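\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Transposition, and a short proof of the dual girth theorem for Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this note we give a short proof of Faifman's theorem that Grassmannians of complementary dimensions, with the quotient Finsler metrics induced by a norm on operators, have the same Holmes--Thompson volume, girth and length spectra. The volumes are compared by averaging over the orthogonal group, the closed geodesics by a first return map, and the girths by lifting a path to the general linear group. Each time, the duality comes from the similarity of a matrix to its transpose.
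\end{abstract}

The girth of a normed space is the infimal length of a centrally symmetric closed curve on its unit sphere. Sch\"affer \cite{Sc} conjectured that a space and its dual have the same girth, and \'Alvarez Paiva \cite{AP} proved this using symplectic geometry. The corresponding statement for the areas of the two spheres is due to Holmes and Thompson \cite{HT}.

Faifman \cite{Fa} found analogs of these results for Grassmannians. Let $V$ be a real vector space of dimension $n$, and let $\tilde G(V,k)$ be the manifold of its oriented $k$-dimensional subspaces. Every tangent space of $\tilde G(V,k)$ is a quotient of $\Hom(V,V)$, so a norm $\beta$ on $\Hom(V,V)$ induces a Finsler metric $\phi_\beta$. We will prove the main theorem of \cite{Fa} in its full form.

\begin{thm*}[Faifman]
Let $1\le k\le n-1$ and let $\beta$ be a norm on $\Hom(V,V)$. Then $(\tilde G(V,k),\phi_\beta)$ has the same Holmes--Thompson volume and the same girth as $(\tilde G(V,n-k),\phi_\beta)$. When $\beta$ is smooth and strictly convex, there is a bijection between their closed geodesics that preserves length, rank, and the property of being symmetric. In particular, the two manifolds then have the same length spectrum and the same symmetric length spectrum, rank by rank.
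\end{thm*}

The proof in \cite{Fa}, which is the only one we know of, uses the theory of Hamiltonian actions. The cotangent bundles are stratified by rank, and the strata are mapped by the momentum map to coadjoint orbits carrying Kirillov's form. The open strata give the volume. A further analysis of all the strata gives the closed geodesics, and the girth is deduced from these by approximating the norm.

We need none of this apparatus. The statements on volume and girth get direct proofs of a few lines each, valid for every norm, with no symplectic maps, geodesics or approximation. For closed geodesics we write Hamilton's equations in one chart, and then count the finite orbits of a single matrix acting on subspaces.

Two ideas are retained from \cite{Fa}: moving subspaces by a path $B_t$ of invertible operators, and using similarity to the transpose on $\Ker T/\Ima T$, where $T$ is a covector. Lemma \ref{lem:linear} refines the linear algebra lemma of \cite{Fa} to a bijection that treats all periodic subspaces at once. Lemma \ref{lem:flow} is an instance of the collective motion of Guillemin and Sternberg \cite{GS}. The averaging in Theorem \ref{thm:volume} is a form of Gelfand's transposition trick, and the fact about square-zero matrices behind it is known, see \cite{GW}. The comparison of return maps is in the spirit of Sunada's method \cite{Su}. Apart from textbook material, everything we use is proved below.

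\section{Background from Finsler geometry}

We collect the standard notions that appear in the theorem. See \cite{AP,AT} for details.

\subsection{Girth and volume}

Let $M$ be a compact connected manifold with a Finsler metric $\phi$, that is, a continuously varying norm on its tangent spaces. Let $R$ be an isometric involution of $M$ without fixed points, called the antipodal map. The \emph{girth} is the infimal length of an $R$-invariant closed curve. Equivalently, it is twice the infimal length of a $C^1$ path joining some point to its antipode.

The \emph{Holmes--Thompson volume} is the Liouville volume of $\{\phi^*\le1\}\subset T^*M$, where $\phi^*$ is the dual norm. For any auxiliary Riemannian metric, it equals
\begin{equation}\label{eq:HT}
v_{HT}(M)=\int_M \operatorname{vol}\{\xi\in T_m^*M:\phi^*(\xi)\le1\}\,dm .
\end{equation}

\subsection{Closed geodesics}

As in \cite{Fa}, a norm is called \emph{smooth and strictly convex} if its unit sphere is smooth with positive Gaussian curvature. This property passes to dual norms and to subspaces. Suppose that $\phi$ is smooth off the zero section and has this property in every fiber. Then the unit speed geodesics are exactly the projections of the solutions of Hamilton's equations for $H=\frac12(\phi^*)^2$ that lie in $\{\phi^*=1\}$. The solution is determined by the geodesic, and is called its \emph{lift}.

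A \emph{closed geodesic} is thus a periodic orbit of this flow, and its length is the least period. It is \emph{symmetric} if the orbit is $R$-invariant. (Having no fixed points, $R$ cannot map a closed geodesic to its own reverse.) The \emph{length spectrum} and the \emph{symmetric length spectrum} record the lengths of the closed geodesics and of the symmetric ones. It will not matter whether iterates are included, or whether a geodesic is identified with its reverse.

\section{The oriented Grassmannian}

\subsection{Definition of the Finsler structure}

Write $M_k=\tilde G(V,k)$, with reversal of orientation as the antipodal map. An operator $S\in\Hom(V,V)$ determines the tangent vector
\[
S\cdot\Lambda=\tfrac{d}{dt}\big|_{t=0}\,e^{tS}\Lambda\in T_\Lambda M_k=\Hom(\Lambda,V/\Lambda),
\]
which is the restriction of $S$ to $\Lambda$, taken modulo $\Lambda$.

\begin{defn}
For $v\in T_\Lambda M_k$, put $\phi_\beta(v)=\min\{\beta(S):S\cdot\Lambda=v\}$.
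\end{defn}

We pair operators by $\tr(TS)$, and denote the norm dual to $\beta$ by $\beta^*$. The annihilator of $\{S:S\Lambda\subset\Lambda\}$ is
\[
N_\Lambda=\{T\in\Hom(V,V):\Ima T\subset\Lambda\subset\Ker T\}.
\]
Hence $T_\Lambda^*M_k=N_\Lambda$, with $\langle T,S\cdot\Lambda\rangle=\tr(TS)$ and $\phi_\beta^*(T)=\beta^*(T)$. Note that $T^2=0$ for all $T\in N_\Lambda$.

Given a continuous family of operators $S_t$, define $B_t$ by
\begin{equation}\label{eq:B}
\dot B_t=S_tB_t,\qquad B_0=1 .
\end{equation}
Then $\det B_t>0$. By uniqueness for ordinary differential equations, the solutions of $\dot\Lambda_t=S_t\cdot\Lambda_t$ and of $\dot T_t=[S_t,T_t]$ are
\begin{equation}\label{eq:transport}
\Lambda_t=B_t\Lambda_0,\qquad T_t=B_tT_0B_t^{-1}.
\end{equation}

\subsection{Main theorems}

\begin{thm}\label{thm:volume}
For every norm $\beta$, one has $v_{HT}(M_k)=v_{HT}(M_{n-k})$.
\end{thm}

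\begin{proof}
Identify $V$ with Euclidean $\R^n$, and give $T_\Lambda M_k=\Hom(\Lambda,\Lambda^\perp)$ and its dual $N_\Lambda$ the Hilbert--Schmidt inner products. For a Borel function $f\ge0$ on $\Hom(V,V)$, set
\[
v_k(f)=\int_{M_k}\int_{N_\Lambda}f(T)\,dT\,d\Lambda,\qquad
\bar f(T)=\int_{O(n)}f(UTU^{-1})\,dU ,
\]
where $dU$ is the Haar probability measure. By \eqref{eq:HT}, it is enough to show that $v_k(f)=v_{n-k}(f)$. Since $O(n)$ acts isometrically, both sides are unchanged when $f$ is replaced by $\bar f$.

The map $\Lambda\mapsto\Lambda^\perp$ is a Riemannian isometry $M_k\to M_{n-k}$, and transposition maps $N_\Lambda$ isometrically onto $N_{\Lambda^\perp}$. Therefore
\[
v_{n-k}(\bar f)=\int_{M_k}\int_{N_\Lambda}\bar f(T^\top)\,dT\,d\Lambda ,
\]
and it remains to see that $\bar f(T^\top)=\bar f(T)$ when $T^2=0$. Take a singular value decomposition $T=\sum s_iu_iw_i^\top$, where $(u_i)$ and $(w_i)$ are orthonormal bases of $\Ima T$ and $(\Ker T)^\perp$. These two subspaces are orthogonal, because $\Ima T\subset\Ker T$. So some $U\in O(n)$ exchanges $u_i$ with $w_i$ for every $i$, and then $UTU^{-1}=T^\top$.
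\end{proof}

We turn to geodesics. Suppose that $\beta$ is smooth and strictly convex, and put $h=\frac12(\beta^*)^2$. For $T\ne0$ let $S(T)$ be the gradient of $h$, defined by $d_Th(Y)=\tr(S(T)Y)$.

\begin{lem}\label{lem:flow}
For every $k$, Hamilton's equations for $H(\Lambda,T)=h(T)$ on $T^*M_k$ read
\begin{equation}\label{eq:flow}
\dot\Lambda=S(T)\cdot\Lambda,\qquad \dot T=[S(T),T].
\end{equation}
\end{lem}

\begin{proof}
We check this over a given point $\Lambda_0$, using block matrices with respect to a splitting $V=\Lambda_0\oplus\Lambda_1$. Nearby subspaces and their covectors are parametrized by
\[
\Lambda=u\Lambda_0,\qquad
u=\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad
T=u\begin{pmatrix}0&p\\0&0\end{pmatrix}u^{-1}=\begin{pmatrix}-px&p\\-xpx&xp\end{pmatrix}.
\]
The coordinates $(x,p)$ are canonical, since $\langle T,\dot\Lambda\rangle=\tr(T\dot uu^{-1})=\tr(p\dot x)$. At $x=0$, writing $S(T)=\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)$, we have
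\[
dH=\tr(S(T)\,dT)=\tr(c\,dp)-\tr\big((ap-pe)\,dx\big).
\]
So Hamilton's equations are $\dot x=c$ and $\dot p=ap-pe$. The first says that $\dot\Lambda=S(T)\cdot\Lambda$, and together they give
\[
\dot T=\begin{pmatrix}-pc&ap-pe\\0&cp\end{pmatrix}=[S(T),T].\qedhere
\]
\end{proof}

By \eqref{eq:transport}, the operators $T_t$ along the lift of a geodesic are all conjugate. Their common rank is, by definition, the \emph{rank} of the geodesic.

The second equation in \eqref{eq:flow} involves neither $\Lambda$ nor $k$. What is left of the problem is linear algebra. We use the classical fact that a square matrix is similar to its transpose (see \cite{TZ}): for any operator $C$ on a finite-dimensional real space $W$, there is an isomorphism $J:W\to W^*$ with $JC=C^*J$.

\begin{lem}\label{lem:linear}
Suppose that $T^2=0$ and that $B\in GL(V)$ commutes with $T$. Let $F$ be the set of unoriented subspaces $\Lambda$ with $\Ima T\subset\Lambda\subset\Ker T$. There is a bijection $\Lambda\mapsto\Lambda'$ of $F$ such that
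\[
\dim\Lambda'=n-\dim\Lambda,\qquad (B\Lambda)'=B^{-1}\Lambda',
\]
and $\det(B^m|\Lambda)\det(B^m|\Lambda')=\det B^m$ whenever $B^m\Lambda=\Lambda$.
\end{lem}

\begin{proof}
Both $I=\Ima T$ and $Z=\Ker T$ are $B$-invariant. Let $C$ be the operator induced by $B$ on $W=Z/I$, and choose $J$ as above. Define $\Lambda'\in F$ by requiring $J(\Lambda'/I)$ to be the annihilator of $\Lambda/I$ in $W^*$. This is a bijection of $F$, and $\dim\Lambda+\dim\Lambda'=\dim I+\dim Z=n$. Applying $C$ to a subspace applies $(C^*)^{-1}=JC^{-1}J^{-1}$ to its annihilator, so $(B\Lambda)'=B^{-1}\Lambda'$.

Now let $A=B^m$ preserve $\Lambda$, and hence also $\Lambda'$. Then $J$ conjugates $A$ on $\Lambda'/I$ to the adjoint of $A$ on $Z/\Lambda$, while $T$ conjugates $A$ on $V/Z$ to $A$ on $I$. Thus
\begin{align*}
\det(A|\Lambda')&=\det(A|I)\det(A|\Lambda'/I)\\
&=\det(A|V/Z)\det(A|Z/\Lambda)=\det(A|V/\Lambda).\qedhere
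\end{align*}
\end{proof}

\begin{thm}\label{thm:geodesics}
If $\beta$ is smooth and strictly convex, the closed geodesics of $M_k$ and of $M_{n-k}$ are in a bijection preserving length, rank, and the property of being symmetric.
\end{thm}

\begin{proof}
Along the lift of a closed geodesic of either manifold, $T_t$ is a periodic solution of $\dot T=[S(T),T]$. It is not constant: if $S(T)$ commuted with $T$, then $S(T)T$ would have square zero, whereas $\tr(S(T)T)=2h(T)=1$ by homogeneity.

Fix such a periodic orbit $\mathcal O$, a point $T=T_0$ on it, and its least period $\tau>0$. All geodesics lying over $\mathcal O$ have the rank of $T$, so it suffices to match those of $M_k$ with those of $M_{n-k}$. Solve \eqref{eq:B} with $S_t=S(T_t)$, and put $B=B_\tau$. Then $\det B>0$, $B$ commutes with $T$ by \eqref{eq:transport}, and $B_{j\tau}=B^j$ for $j\in\mathbb Z$ by periodicity.

The trajectories over $\mathcal O$ are those through the points $(\Lambda,T)$, where $\Lambda$ is an oriented subspace with $\Ima T\subset\Lambda\subset\Ker T$. By \eqref{eq:transport}, such a trajectory lies over $T$ exactly at the times $j\tau$, when it is at $(B^j\Lambda,T)$. So the closed geodesics of $M_k$ over $\mathcal O$ correspond to the finite orbits of $B$ on the oriented $k$-dimensional subspaces of this kind.

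Now forget orientations. A $B$-orbit in $F$ with $m$ elements, one of which is $\Lambda$, accounts for
\begin{itemize}
\item two non-symmetric closed geodesics of length $m\tau$, if $\det(B^m|\Lambda)>0$;
\item one symmetric closed geodesic of length $2m\tau$, if $\det(B^m|\Lambda)<0$.
\end{itemize}
The map $\Lambda\mapsto\Lambda'$ of Lemma \ref{lem:linear} takes the orbits of $k$-dimensional subspaces bijectively to the orbits of $(n-k)$-dimensional ones. It preserves $m$, and since $\det B^m>0$, it also preserves the sign of $\det(B^m|\Lambda)$.
\end{proof}

For the girth, only the case $T=0$ of Lemma \ref{lem:linear} is needed.

\begin{thm}\label{thm:girth}
For every norm $\beta$, the manifolds $M_k$ and $M_{n-k}$ have the same girth.
\end{thm}

\begin{proof}
Let $\Lambda_t$, $0\le t\le1$, be a $C^1$ path of length $\ell$ in $M_k$ from a point to its antipode, and let $\epsilon>0$. Choose a continuous family $S_t$ with
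\[
S_t\cdot\Lambda_t=\dot\Lambda_t,\qquad \beta(S_t)<\phi_\beta(\dot\Lambda_t)+\epsilon .
\]
Near any given time, this is done by extending a minimizer to a continuous solution of the first equation. Both conditions are convex in $S_t$, so the local choices can be glued by a partition of unity.

Solve \eqref{eq:B}. Then $\det B_1>0$, and by \eqref{eq:transport}, $B_1$ preserves $\Lambda_0$ and reverses its orientation. Lemma \ref{lem:linear} with $T=0$ gives an $(n-k)$-dimensional subspace $\Omega$, which $B_1$ also preserves while reversing its orientation. Orient $\Omega$ in either way. The path $B_t\Omega$ joins antipodal points of $M_{n-k}$. Its velocity is $S_t\cdot B_t\Omega$, so its length is at most $\int_0^1\beta(S_t)\,dt<\ell+\epsilon$. Hence the girth of $M_{n-k}$ is at most that of $M_k$, and exchanging $k$ with $n-k$ gives equality.
\end{proof}

Theorems \ref{thm:volume}, \ref{thm:geodesics} and \ref{thm:girth} together make up the theorem stated in the introduction.

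\begin{rem}
The case $k=1$ recovers the results of \cite{Fa} on a pair of symmetric convex bodies $K,L\subset V$. The metric $\phi_L$ on $\partial K$ assigns to a velocity $v$ at $q$ the norm $\min_s\|v+sq\|_L$. Let $\beta$ be the operator norm from $\|\cdot\|_K$ to $\|\cdot\|_L$. Identify $\partial K$ with $M_1$ radially, and $\partial L^o$ with $M_{n-1}$ by $p\mapsto\Ker p$. An operator $S$ induces the velocities $Sq$ modulo $q$ and $-S^*p$ modulo $p$. As $S$ runs over the unit ball of $\beta$, the vector $Sq$ fills $L$ and $S^*p$ fills $K^o$, by the Hahn--Banach theorem. So $M_1=(\partial K,\phi_L)$ and $M_{n-1}=(\partial L^o,\phi_{K^o})$, and these have equal volume and girth.

If $K$ and $L$ are smooth and strictly convex, their closed geodesics correspond as well, although $\beta$ is not smooth. Indeed, all non-zero covectors have rank one, and $\beta^*(q\otimes p)=\|q\|_K\|p\|_{L^o}$ is smooth on the manifold of rank one operators. The proofs of Lemma \ref{lem:flow} and Theorem \ref{thm:geodesics} apply unchanged, with $h$ any smooth extension of $\frac12(\beta^*)^2$ from that manifold to the non-zero operators.
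\end{rem}

\begin{thebibliography}{9}

\bibitem{AP} J. C. \'Alvarez Paiva, \emph{Dual spheres have the same girth}, Amer. J. Math. 128 (2006), 361--371.

\bibitem{AT} J. C. \'Alvarez Paiva and A. C. Thompson, \emph{Volumes on normed and Finsler spaces}, in: A Sampler of Riemann--Finsler Geometry, MSRI Publ. 50, Cambridge Univ. Press, 2004, 1--48.

\bibitem{Fa} D. Faifman, \emph{The quotient girth of normed spaces, and an extension of Sch\"affer's dual girth conjecture to Grassmannians}, arXiv:1111.5100 (2011).

\bibitem{GW} S. R. Garcia and W. R. Wogen, \emph{Some new classes of complex symmetric operators}, Trans. Amer. Math. Soc. 362 (2010), 6065--6077.

\bibitem{GS} V. Guillemin and S. Sternberg, \emph{The moment map and collective motion}, Ann. Physics 127 (1980), 220--253.

\bibitem{HT} R. D. Holmes and A. C. Thompson, \emph{$N$-dimensional area and content in Minkowski spaces}, Pacific J. Math. 85 (1979), 77--110.

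\bibitem{Sc} J. J. Sch\"affer, \emph{Geometry of Spheres in Normed Spaces}, Marcel Dekker, 1976.

\bibitem{Su} T. Sunada, \emph{Riemannian coverings and isospectral manifolds}, Ann. of Math. 121 (1985), 169--186.

\bibitem{TZ} O. Taussky and H. Zassenhaus, \emph{On the similarity transformation between a matrix and its transpose}, Pacific J. Math. 9 (1959), 893--896.

\end{thebibliography}

\end{document}
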